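\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\M}{\mathrm M}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\gamma}

\title[Schur multiplier exponents and a Singer cycle]%
{Exponent bounds for Schur multipliers:\\ a short proof by a Singer cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schur's exponent problem asks when the exponent of the Schur multiplier $\M(G)$ of a finite group $G$ divides that of $G$. For odd $p$, Xing and Zheng recently proved this divisibility for $p$-groups of class at most $2p-2$, together with a logarithmic bound in every class.

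We give a short proof of both results and of the central-factor theorem behind them. The main step is an eigenvalue count for one substitution in two variables, which lifts a Singer cycle of $\mathrm{GL}_2(\F_p)$. It needs no induction on the class and no commutator collection. In particular, it does not use the theorem of Antony, Komma and Thomas from which the original proof starts.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\M(G)=H_2(G,\Z)$ be the Schur multiplier of a finite group $G$. A problem attributed to Schur asks whether
\[
   \exp\M(G)\mid\exp G.
\]
The answer is yes for powerful $p$-groups \cite{LM} and, by a theorem of Antony, Komma and Thomas \cite{AKT}, for $p$-groups of class at most $p$. For odd $p$, Komma and Thomas \cite{KT} settled metabelian $p$-groups of class at most $2p-1$. In general the answer is no. Bayes, Kautsky and Wamsley \cite{BKW} gave a counterexample of exponent $4$, and Vaughan-Lee \cite{VL1} gave one of exponent $5$ and class $9$. Vaughan-Lee \cite{VL2} also showed that no counterexample has class at most $2p-2$ when $p\le7$. Xing and Zheng obtained this for every odd prime, as part of the following theorem.

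\begin{theorem}[{Xing--Zheng \cite[Theorem~1.1]{XZ}}]\label{thm:main}
Suppose that $G\ne1$ is a finite $p$-group of class $c$, with $p$ odd.
\begin{enumerate}
\item When $c\le2p-2$, the exponent of $\M(G)$ divides $\exp G$.
\item For every $c$, the exponents of $\M(G)$, of the nonabelian exterior square $G\wedge G$, and of the nonabelian tensor square $G\otimes G$ divide $(\exp G)^{\mu(c)}$, where
\[
   \mu(c)=1+\left\lceil\log_p\frac{c+1}{2p-1}\right\rceil .
\]
\end{enumerate}
\end{theorem}

They deduce it from a theorem on central factors. They state that theorem for odd $p$, but the proof below does not need this restriction.

\begin{theorem}[{Xing--Zheng \cite[Theorem~1.2]{XZ}}]\label{thm:central}
Suppose that $G$ is a finite $p$-group.
\begin{enumerate}
\item When $\cl(G)\le2p-1$, the exponent of $G'$ divides $\exp(G/Z(G))$.
\item Let $s\ge1$, let $N\le Z_s(G)$ be normal in $G$, and let $Q=G/N$ have class $c$. Then the exponent of $\g_{s+1}(G)$ divides $(\exp Q)^{\mu(c)}$.
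\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof of these two theorems. The difficulty lies in Theorem~\ref{thm:central}(1), where one must show that $z=[x,y]^q$ is trivial for $q=\exp(G/Z(G))$. Following Vaughan-Lee \cite{VL2}, Xing and Zheng study $z$ in a universal two-generator group. They observe that the automorphism $x\mapsto x^r$, $y\mapsto y^r$ sends $z$ to $z^{r^2}$, while it acts on $\g_d/\g_{d+1}$ as multiplication by $r^d$. So $z\in\g_d$ implies $z\in\g_{d+1}$ whenever $r^d\not\equiv r^2\pmod p$. No choice of $r$ works for $d=p+1$. To get past that weight they invoke the case $\cl(G)\le p+1$ of Theorem~\ref{thm:central}(1). This case is the main theorem of \cite{AKT}, and it is proved by Hall collection followed by repeated substitutions in the resulting relation (see \cite[Section~3]{AKT0}).

We keep the idea of comparing eigenvalues, but use a different substitution. On the two generators, ours has eigenvalues $\alpha$ and $\alpha^p$ modulo $p$, where $\alpha$ generates $\F_{p^2}^\times$; that is, it lifts a Singer cycle. The eigenvalue of $z$ is then $\alpha^{p+1}$, and it occurs in \emph{no} weight from $3$ to $2p-1$. Thus weight $p+1$ is no longer exceptional, and the obvious fact $z\in\g_3$ is enough to start from. The theorem of \cite{AKT} comes out as a special case. Computing the eigenvalues of such an automorphism on lower central factors is a classical technique, used notably by Higman \cite{Higman}; what is new here is its application to $[x,y]^q$.

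Apart from elementary commutator calculus, our proof of Theorem~\ref{thm:central} quotes one textbook fact on regular $p$-groups. The further results of \cite{XZ}, on Bogomolov multipliers and on Schur multipliers in class $2p-1$, are not treated here.

Section~\ref{sec:preliminaries} records the fact on regular groups and one consequence of it. Section~\ref{sec:substitution} contains the eigenvalue count. The two parts of Theorem~\ref{thm:central} are proved in Sections~\ref{sec:central} and~\ref{sec:higher}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:multiplier}.

\section{Notation and preliminaries}\label{sec:preliminaries}

\subsection{Lower central factors}

Throughout, $p$ is a prime and $q\ge1$ is a power of $p$. We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and $G^q$ is the subgroup generated by all $q$th powers in $G$. The lower and upper central series start at $\g_1(G)=G$ and $Z_0(G)=1$. The factor $A_d(G)=\g_d(G)/\g_{d+1}(G)$ is treated as an additive group. Recall that $[\g_i(G),\g_j(G)]\le\g_{i+j}(G)$, and that commutation induces surjective homomorphisms
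\begin{equation}\label{eq:tensor}
   A_d(G)\otimes_\Z A_1(G)\longrightarrow A_{d+1}(G)\qquad(d\ge1);
\end{equation}
see \cite[5.1.11 and 5.2.5]{Robinson}. These maps commute with every endomorphism of $G$.

\subsection{Regular \texorpdfstring{$p$}{p}-groups}

\begin{proposition}[{P.~Hall \cite{Hall}; see \cite[III.10.2 and III.10.6]{Huppert}}]\label{prop:hall}
In a finite $p$-group $P$ with $\g_p(P)=1$,
\[
   a^q=b^q\quad\Longleftrightarrow\quad(a^{-1}b)^q=1\qquad(a,b\in P).
\]
In particular, the elements of $P$ of order dividing $q$ form a subgroup.
\end{proposition}

The conclusions of the next lemma appear in \cite[Lemmas~2.5 and~5.1]{XZ}. We obtain them directly by the known device of applying Proposition~\ref{prop:hall} to two conjugate elements, as in \cite[Lemma~3.2]{AKT0}.

\begin{lemma}\label{lem:regular}
Let $k\ge1$, and let $G$ be a finite $p$-group with $\cl(G)\le pk$ and $\g_k(G)^q\le Z(G)$. Then $h^q=1$ and $(ah)^q=a^q$ for all $a\in\g_k(G)$ and $h\in\g_{k+1}(G)$.
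\end{lemma}

\begin{proof}
For $a\in\g_k(G)$, put $P_a=\langle a\rangle\g_{k+1}(G)$. Then $P_a\le\g_k(G)$ and $P_a'\le\g_{2k+1}(G)$, so $\g_p(P_a)\le\g_{pk+1}(G)=1$. Thus Proposition~\ref{prop:hall} applies to $P_a$.

For $g\in G$, the elements $a$ and $a^g=a[a,g]$ of $P_a$ have the same $q$th power, because $a^q$ is central. Hence $[a,g]^q=1$. As $a$ and $g$ vary, these commutators generate $\g_{k+1}(G)=P_1$, so $h^q=1$ for all $h\in\g_{k+1}(G)$. Proposition~\ref{prop:hall}, applied in $P_a$ with $b=ah$, now gives $(ah)^q=a^q$.
\end{proof}

\section{A two-generator substitution}\label{sec:substitution}

Fix a generator $\alpha$ of $\F_{p^2}^\times$. Its trace and norm lie in $\F_p$, so there are integers $t,n$ with $p\nmid n$ and
\[
   X^2-tX+n=(X-\alpha)(X-\alpha^p)\qquad\text{in }\F_{p^2}[X].
\]
The arithmetic fact behind the bound $2p-1$ is that
\begin{equation}\label{eq:digits}
   \alpha^{i+pj}\ne1\qquad\text{for all integers $i,j\ge0$ with $0<i+j<2p-2$.}
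\end{equation}
Indeed, if $p^2-1$ divides $i+pj$, then $p-1$ divides $i+j$, which forces $i+j=p-1$. But then $0<i+pj\le p(p-1)<p^2-1$, a contradiction.

\begin{lemma}\label{lem:singer}
Let $H=\langle x,y\rangle$ be a finite $p$-group with an endomorphism $\sigma$ such that
\begin{equation}\label{eq:sigma}
   \sigma(x)=y,\qquad\sigma(y)=y^tx^{-n}.
\end{equation}
Then:
\begin{enumerate}
\item $\sigma$ acts on $A_2(H)$ as multiplication by $n$;
\item $\sigma-n$ is injective on $A_d(H)$ for $3\le d\le2p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A_d=A_d(H)$. For (1), the image of $[x,y]$ generates $A_2$, and
\[
   \sigma([x,y])=[y,y^tx^{-n}]\equiv[x,y]^n\pmod{\g_3(H)}.
\]

For (2), let $\sigma$ act linearly on the $\F_{p^2}$-spaces $V_d=A_d\otimes_\Z\F_{p^2}$. By \eqref{eq:sigma}, the operator $\sigma^2-t\sigma+n$ kills the image of $x$ in $A_1$, and hence also that of $y=\sigma(x)$. Since $\alpha\ne\alpha^p$, it follows that $V_1$ is spanned by eigenvectors with eigenvalues in $\{\alpha,\alpha^p\}$. Starting from (1) and applying \eqref{eq:tensor} repeatedly, we see that $V_d$ is spanned by eigenvectors with eigenvalues of the form
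\[
   n\alpha^{i+pj},\qquad i,j\ge0,\quad i+j=d-2.
\]
For $3\le d\le2p-1$, none of these equals $n$, by \eqref{eq:digits}. So $\sigma-n$ is invertible on $V_d$, and hence on $A_d/pA_d$. As $pA_d$ is the Frattini subgroup of $A_d$, the map $\sigma-n$ is surjective on $A_d$. Since $A_d$ is finite, it is injective.
\end{proof}

\section{The central-factor theorem}\label{sec:central}

\begin{proof}[Proof of Theorem~\ref{thm:central}(1)]
Put $q=\exp(G/Z(G))$. The maps $G\times G\to G$ form a group under pointwise multiplication. Let $H$ be the subgroup generated by the two projections $x$ and $y$, that is, the usual group of word maps in two variables. Being a subgroup of a finite direct power of $G$, it is a finite $p$-group with $\g_{2p}(H)=1$ and $H^q\le Z(H)$. Precomposition with $(a,b)\mapsto(b,b^ta^{-n})$ respects pointwise products and sends $x,y$ to $y,y^tx^{-n}$. It is therefore an endomorphism $\sigma$ of $H$ satisfying \eqref{eq:sigma}.

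Let $z=[x,y]^q$. Modulo $\g_3(H)$ we have $z\equiv[x^q,y]=1$, so $z\in\g_3(H)$. By Lemma~\ref{lem:singer}(1), $\sigma([x,y])=[x,y]^nh$ for some $h\in\g_3(H)$. Lemma~\ref{lem:regular} with $k=2$ then gives
\[
   \sigma(z)=([x,y]^nh)^q=[x,y]^{nq}=z^n.
\]
If $z\ne1$, then $z\in\g_d(H)\setminus\g_{d+1}(H)$ for some $d$ with $3\le d\le2p-1$. Its image in $A_d(H)$ is then nonzero and is killed by $\sigma-n$, contrary to Lemma~\ref{lem:singer}(2). Hence $z=1$, which says that $[a,b]^q=1$ for all $a,b\in G$. Since $\g_p(G')\le\g_{2p}(G)=1$, Proposition~\ref{prop:hall} shows that $\exp G'$ divides $q$.
\end{proof}

\begin{remark}
In weight $d=2p$ one may take $i=j=p-1$, and then $\alpha^{i+pj}=\alpha^{p^2-1}=1$. So the count stops at the commutators with $p$ entries from each of the two eigenspaces in $V_1$. No argument valid for all $p$ can go further: the Schur covers of the counterexample of exponent $5$ in \cite{VL1} have class at most $10$ and violate the conclusion of Theorem~\ref{thm:central}(1).
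\end{remark}

\begin{remark}
Table~\ref{tab:comparison} sets the proof above beside the one in \cite[Sections~2--4]{XZ}. Both rely on Hall's theory of regular $p$-groups.

\begin{table}[ht]
\centering
\caption{Two proofs of Theorem~\ref{thm:central}(1)}
\label{tab:comparison}
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{@{}l >{\raggedright\arraybackslash}X >{\raggedright\arraybackslash}X@{}}
\toprule
Step & Xing--Zheng \cite{XZ} & This note\\
\midrule
Two-generator group & A central quotient of $F/[F,F^q\g_k(F)]$ with $F$ free, shown to be finite & The word maps on $G$\\
$\g_3$ has exponent dividing $q$ & Induction on the class & Lemma~\ref{lem:regular}\\
Weights $3,\dots,p+1$ & The main theorem of \cite{AKT} & Lemma~\ref{lem:singer}\\
Weights $p+2,\dots,2p-1$ & Scalar automorphisms & The same lemma\\
\bottomrule
\end{tabularx}
\end{table}
\end{remark}

\section{Higher central factors}\label{sec:higher}

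The remaining deductions follow the route of \cite[Sections~5 and~6]{XZ}, except that one induction replaces Theorems~5.2 and~5.3 and Corollary~5.4 of that paper. Put
\[
   f(1)=2p-1,\qquad f(r)=pr\quad(r\ge2).
\]

\begin{proposition}\label{prop:step}
Let $s\ge0$ and $r\ge1$. Every finite $p$-group $G$ with $G^q\le Z_s(G)$ satisfies
\[
   \g_{s+r}(G)^q\le\g_{s+f(r)}(G).
\]
\end{proposition}

\begin{proof}
We use induction on $s$. If $s=0$, then $G^q=1$ and the claim is clear. Let $s\ge1$ and put $k=s+r-1$. The hypothesis passes to quotients, so we may assume that $\g_{s+f(r)}(G)=1$, and we must show that $\g_{k+1}(G)^q=1$.

The group $\overline G=G/Z(G)$ satisfies $\overline G^{\,q}\le Z_{s-1}(\overline G)$ and $\g_{s-1+f(r)}(\overline G)=1$. By induction $\g_k(\overline G)^q=1$, that is, $\g_k(G)^q\le Z(G)$.

If $k=1$, then $s=r=1$ and $\cl(G)\le2p-1$, so Theorem~\ref{thm:central}(1) gives the claim. If $k\ge2$, then $r\ge2$ or $s\ge2$, and
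\[
   pk-\bigl(s+f(r)-1\bigr)=
   \begin{cases}
      (p-1)(s-1)&\text{if }r\ge2,\\
      (p-1)(s-2)&\text{if }r=1
   \end{cases}
\]
is nonnegative. Thus $\cl(G)\le pk$, and Lemma~\ref{lem:regular} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}(2)]
Put $q=\exp Q$. Both $G^q$ and $\g_{c+1}(G)$ lie in $N\le Z_s(G)$. In particular $\g_{s+c+1}(G)=1$, which settles the case $c=0$. Let $c\ge1$ and $m=\mu(c)$. Then $m\ge1$, because $(c+1)/(2p-1)>1/p$. The $m$th iterate of $f$ satisfies
\[
   f^m(1)=(2p-1)p^{m-1}\ge c+1.
\]
For $g\in\g_{s+1}(G)$, applying Proposition~\ref{prop:step} $m$ times gives
\[
   g^{q^m}\in\g_{s+f^m(1)}(G)\le\g_{s+c+1}(G)=1.\qedhere
\]
\end{proof}

\section{Multipliers, exterior squares, and tensor squares}\label{sec:multiplier}

As in \cite{XZ}, the passage to Theorem~\ref{thm:main} uses three standard structural facts about a finite $p$-group $G$.
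\begin{enumerate}
\item[(a)] $G$ has a Schur cover: a finite $p$-group $\widetilde G$ with a subgroup $N\le Z(\widetilde G)\cap\widetilde G'$ such that $N\cong\M(G)$ and $\widetilde G/N\cong G$ \cite[Section~2.1]{Karpilovsky}.
\item[(b)] Such a cover satisfies $\widetilde G'\cong G\wedge G$ \cite[Corollary~2]{BJR}.
\item[(c)] If $p$ is odd, then $G\otimes G\cong D\times(G\wedge G)$, where $D$ is the subgroup of $(G/G')\otimes_\Z(G/G')$ generated by the elements $a\otimes a$ \cite[Theorem~1.3(iii)]{BFM}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:central}(2) to $\widetilde G$ and $N$, with $s=1$. It shows that $\exp\widetilde G'$ divides $(\exp G)^{\mu(c)}$. By (a) and (b), so do $\exp\M(G)$ and $\exp(G\wedge G)$. Since $\exp D$ divides $\exp G$ and $\mu(c)\ge1$, fact (c) gives the bound for $G\otimes G$. This proves (2). Part (1) follows because $\mu(c)=1$ for $1\le c\le2p-2$.
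\end{proof}

\begin{remark}
The hypothesis that $p$ is odd enters only through (c). The bounds for $\M(G)$ and $G\wedge G$ therefore hold for $p=2$ as well.
\end{remark}

\end{document}
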